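\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\Sf}[1]{\mathcal{S}^{(r)}_{t}(#1)}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}

\title{Ramsey numbers of sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sunflower is a family of sets in which all pairwise intersections are equal to one set, the kernel. How large an independent set must an $n$-vertex $r$-uniform hypergraph have if it contains no sunflower with $k$ edges and a kernel of size $t$? For $k=2$ this is the Ramsey problem for a hypergraph with two edges versus a clique. The answer is known up to a logarithmic factor when $r\le 2t+1$. Bohman, Liu and Mubayi asked what happens for larger $r$. Their bounds there differ by a power of $n$, and they made no conjecture about the exponent.

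We determine the answer up to a polylogarithmic factor for all $t\ge2$ and $r\ge 2t+4$, with $k$ allowed to grow with $n$. It is $(n/k)^{t/(2t-1)}$ if $t$ is odd and $r$ is even, and $(n/k)^{(t+1)/(2t)}$ otherwise. The formula can fail for $r=2t+2$ and $r=2t+3$, and we find the exponent in five such cases. In particular we settle $t=2$ in every uniformity. The first open case, $r=6$ and $t=2$, has exponent $5/7$.
\end{abstract}

\section{Ramsey numbers of sunflowers}

Distinct sets $A_1,\dots,A_k$ form a \emph{sunflower} with \emph{kernel} $K$ if $A_i\cap A_j=K$ whenever $i\ne j$. The sets $A_i\setminus K$ are its \emph{petals}. We write $\Sf{k}$ for the $r$-uniform sunflower with $k$ petals whose kernel has $t$ elements. Sunflowers were introduced by Erd\H{o}s and Rado \cite{ER}, and the question of how many edges force a copy of $\Sf{k}$ goes back to Duke and Erd\H{o}s \cite{DE}. Its order of magnitude was found by Frankl and F\"uredi \cite{FF} for fixed $k$, and by Brada\v{c}, Buci\'c and Sudakov \cite{BBS} for all $k$.

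This paper concerns the corresponding Ramsey problem. Let $g_{r,t}(n,k)$ be the smallest independence number\footnote{A set of vertices is independent if it contains no edge. The independence number $\alpha(H)$ is the largest size of such a set.} of an $\Sf{k}$-free $r$-graph on $n$ vertices. Finding it is the same as finding the Ramsey number of $\Sf{k}$ versus a clique. A result of Loh \cite{Loh} gives $g_{r,1}(n,k)=\Theta(n/k)$, so we assume that $t\ge 2$. The basic case is $k=2$, where no two edges may share exactly $t$ vertices. If larger intersections are forbidden too, we are dealing with partial Steiner systems, whose smallest independence number was shown to be $\Theta(n^{(r-t)/(r-1)}(\log n)^{1/(r-1)})$ by R\"odl and \v{S}i\v{n}ajov\'a \cite{RS}.

The systematic study of $g_{r,t}$ was begun by Bohman, Liu and Mubayi \cite{BLM}. They observed that for $r\le 2t+1$ the results of \cite{FF,RS} give $g_{r,t}(n,2)=n^{(r-t)/(r-1)+o(1)}$. For $r>2t+1$ they proved
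\begin{equation}\label{eq:BLM}
\Omega\Big(n^{\frac{t+1}{\min\{3t-1,\,r-1\}}}\Big)\le g_{r,t}(n,2)\le O\Big(n^{\frac{t+1}{2t}}(\log n)^{\frac1t}\Big),
\end{equation}
and noted that for large $t$ the exponent $\frac{t+1}{3t-1}$ can be raised to about $0.38$. They posed the problem of determining the order of magnitude in this range \cite[Problem 1.5]{BLM}, without proposing an exponent. In the first open case, $(r,t)=(6,2)$, their bounds are $\Omega(n^{2/3})$ and $n^{3/4+o(1)}$. They also pointed out that their method does not allow $k$ to grow.

We write $\gamma(r,t)=\gamma$ if there is a constant $C=C(r)$ such that
\[
\Omega\big((n/k)^{\gamma}\big)\le g_{r,t}(n,k)\le O\big((n/k)^{\gamma}\log^{C}(2n/k)\big)\qquad\text{for all }2\le k\le n .
\]
Our main result finds this exponent for every $t$ and all but two of the uniformities $r>2t+1$. Somewhat unexpectedly, it depends on parity.

\begin{thm}\label{thm:main}
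Let $t\ge 2$ and $r\ge 2t+4$. Then
\[
\gamma(r,t)=\begin{cases}
\frac{t}{2t-1} & \text{if $t$ is odd and $r$ is even,}\\[2pt]
\frac{t+1}{2t} & \text{otherwise.}
\end{cases}
\]
\end{thm}

Equivalently, up to a power of $\log \ell$, the Ramsey number of $\Sf{k}$ versus the clique on $\ell$ vertices is $k\ell^{2-1/t}$ in the first case and $k\ell^{2-2/(t+1)}$ in the second. In the first case both bounds in \eqref{eq:BLM} are improved by a power of $n$. The assumption $r\ge 2t+4$ cannot be relaxed in general, since each of the following exponents is smaller than the formula would predict.

\begin{thm}\label{thm:small}
$\gamma(6,2)=\frac57$, \ $\gamma(7,2)=\frac23$, \ $\gamma(8,3)=\frac47$, \ $\gamma(11,4)=\frac35$ \ and \ $\gamma(12,5)=\frac6{11}$.
\end{thm}

So for $t=2$ and $r=3,4,5,\dots$ the exponents are $\frac12,\frac23,\frac34,\frac57,\frac23,\frac34,\frac34,\frac34,\dots$. In general we do not determine the logarithmic factor. In the first case of Theorem~\ref{thm:main} we can do so once $k$ exceeds a constant, and it turns out that there is none.

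\begin{thm}\label{thm:nolog}
Let $t\ge3$ be odd, and let $r$ be even with $r=2t$ or $r\ge 2t+4$. If $24t<k\le n$, then $g_{r,t}(n,k)=\Theta\big((n/k)^{t/(2t-1)}\big)$.
\end{thm}

Our lower bounds rest on the main idea of \cite{BBS}. In a sunflower-free hypergraph, any $t$ vertices of an edge leave only $O(k)$ choices for some further vertex of that edge. Recording which vertex this is gives the following object.

\begin{defn*}
A \emph{type} is a function $f\colon\binom{[r]}{t}\to[r]$ with $f(J)\notin J$ for all $J$. A set $C\subseteq[r]$ is \emph{closed} if $f(J)\in C$ for all $J\in\binom Ct$. The smallest closed set containing $A$ is denoted by $\cl A$, and we say that $A$ \emph{generates} it.
\end{defn*}

Intersections of closed sets are closed, and no closed set has size $t$. Such families also underlie F\"uredi's work \cite{Fur} on the delta-system method. In \cite{BBS} the edges are counted by showing that for $r=2t+1$ some $t$-set generates all of $[r]$. For large $r$ a count of the edges is of little use to us, as there may be $\Omega(n^{r-t-1})$ of them. However, to destroy an edge it suffices to destroy a part of it, so we only need a small set which generates many elements. The core of the paper shows that such a set, or a substitute for it, exists unless the type pairs up the elements of $[r]$. This exception is the source of the parity condition, and it also suggests the matching construction.

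\textbf{Notation.} Implicit constants depend only on $r$. We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$.

\section{Lower bounds}

In this section we reduce the lower bounds to a finite problem about types, and solve that problem for $r\le 2t+3$.

\subsection{Reduction to a problem about types}

\begin{defn*}
Let $0<\theta<1$. A type is \emph{$\theta$-good} if at least one of the following holds.
\begin{itemize}
\item[(G1)] Some set $A$ generates $s\ge2$ elements, where $|A|-1\le\theta(s-1)$.
\item[(G2)] There are pairwise disjoint sets $D,Y_1,\dots,Y_h$ with $h\ge1$, $|D|=t+1$ and $|Y_i|=t-1$, such that each $D\cup Y_i$ equals $\cl{J_i}$ for some $t$-set $J_i$, and $s=|\cl{D\cup Y_1\cup\dots\cup Y_h}|$ satisfies
\[h(t-1)\le\theta\big(s-1+(h-1)t\big).\]
\end{itemize}
\end{defn*}

Both conditions get weaker as $\theta$ grows. The second one is needed only for $t\le3$. Its point is that for each position of $D$ in the hypergraph, either there are few choices for every $Y_i$, or this position is one of few and can be avoided altogether.

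\begin{lem}\label{lem:reduction}
If every type is $\theta$-good, then $g_{r,t}(n,k)\ge\Omega((n/k)^{1-\theta})$ for all $2\le k\le n$.
\end{lem}

\begin{proof}
Let $H$ be an $\Sf{k}$-free $r$-graph on $n$ vertices. We assign types to its edges as in \cite{BBS}. Given a set $S$ of $t$ vertices, take a maximal family of edges which contain $S$ and are disjoint outside $S$, and let $\Phi(S)$ be the set of their vertices outside $S$. Then $|\Phi(S)|\le rk$, and every edge containing $S$ meets $\Phi(S)$. Order each edge arbitrarily as $e=(u_1,\dots,u_r)$. For each $J\in\binom{[r]}t$ choose $f_e(J)\notin J$ with $u_{f_e(J)}\in\Phi(\{u_j:j\in J\})$, and call $f_e$ the type of $e$. The \emph{projection} of $e$ to $A\subseteq [r]$ is the tuple $(u_i)_{i\in A}$.

\begin{claim*}
The edges of type $f$ with a given projection to $A$ have at most $(rk)^{|\cl A|-|A|}$ different projections to $\cl A$.
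\end{claim*}
\begin{proof}
We can obtain $\cl A$ from $A$ by repeatedly adding an element $f(J)$, where $J$ lies in the current set. The vertices indexed by $J$ are already known, so there are at most $rk$ choices for the vertex indexed by $f(J)$.
\end{proof}

Put $m=n/k$. Call a family of $s$-tuples of distinct vertices \emph{small} if $s\ge2$ and it has $O(m^{1+\theta(s-1)}k^s)$ members. We show that for each type $f$ there are at most two small families such that every edge of type $f$ contains a member of one of them. Below we only consider edges of type $f$.

If (G1) holds, then by the claim there are $O(n^{|A|}k^{s-|A|})=O(m^{|A|}k^s)$ projections to $\cl A$. These form a small family.

Suppose that (G2) holds. By the claim there are $O(m^tk^{2t})$ projections to each $D\cup Y_i$. Call a projection to $D$ \emph{heavy} if, for some $i$, it extends to more than $\tau=m^{t-1-\theta t}k^{t-1}$ projections to $D\cup Y_i$. There are $O(m^tk^{2t}/\tau)=O(m^{1+\theta t}k^{t+1})$ heavy projections, so they form a small family. Now consider the edges whose projection to $D$ is not heavy. We choose their projection to $D\cup Y_1$, then their projections to $Y_2,\dots,Y_h$, and then apply the claim. The number of their projections to $\cl{D\cup Y_1\cup\dots\cup Y_h}$ is therefore
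\[
O\big(m^tk^{2t}\cdot\tau^{h-1}\cdot k^{s-2t-(h-1)(t-1)}\big)=O\big(m^{1+h(t-1)-\theta(h-1)t}k^s\big).
\]
By the inequality in (G2), this family is small too.

Finally, keep each vertex independently with probability $p=\varepsilon m^{-\theta}/k$, where $0<\varepsilon<1$. The expected number of kept vertices is $\varepsilon m^{1-\theta}$. The expected number of kept members of a small family is $O(\varepsilon^2m^{1-\theta})$, and there are $O(1)$ families in total. Deleting a vertex from each kept member leaves an independent set. For a small enough constant $\varepsilon$ its expected size is at least $\varepsilon m^{1-\theta}/2$.
\end{proof}

\subsection{The sizes of closed sets}

Fix a type. Call $B\subseteq[r]$ \emph{irredundant} if $b\notin\cl{B-b}$ for all $b\in B$. A minimal generating set of a closed set is irredundant, and so is every subset of an irredundant set. Given an irredundant set $B$, we write
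\[
X=\cl B\setminus B,\qquad A_b=\cl{B-b}\cap X,\qquad A_U=\bigcap_{b\in U}A_b\quad\text{for }\emptyset\ne U\subseteq B .
\]
Since $\cl{B-b}=(B-b)\cup A_b$, taking intersections shows that
\begin{equation}\label{eq:closed}
(B\setminus U)\cup A_U\ \text{ is closed.}
\end{equation}
We use the following theorem of Frankl and Katona \cite{FK}. A proof can also be found in \cite{BBS}.

\begin{prop}\label{prop:FK}
Among any $a+1$ subsets of a set with at most $a$ elements, repetitions allowed, there are $u\ge1$ whose intersection has exactly $u-1$ elements.
\end{prop}

The next lemma restates in our language the non-existence of the $(t+1,t)$-systems studied in \cite{BBS}. The argument for the first two parts goes back to \cite{FF}. The last part is a case of a theorem of N\"agele, Sudakov and Zenklusen \cite{NSZ}, and we give the proof from \cite{BBS}.

\begin{lem}\label{lem:sizes}
Every irredundant set of size $t+1$ generates at least $2t+2$ elements. If every $t$-set generates at most $2t$ elements, then no closed set has size $2t+1$. If in addition $t+1$ is prime, then no closed set has size $3t+2$.
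\end{lem}

\begin{proof}
Suppose that $B$ is irredundant, $|B|=t+1$ and $|X|\le t$. Proposition~\ref{prop:FK} gives a set $U$ with $|A_U|=|U|-1$. The closed set in \eqref{eq:closed} then has size $t$, which is impossible.

Now let every $t$-set generate at most $2t$ elements. A minimal generating set of a closed set of size $2t+1$ would contain an irredundant set of size $t+1$, contrary to the first part.

Finally, let $t+1$ be prime and let $C$ be closed of size $3t+2$. Note that $t+1$ divides $\binom at$ if and only if $a\not\equiv t\pmod{t+1}$. Hence $t+1$ divides $\binom{|C'|}{t}$ for every closed $C'\subsetneq C$. These sets $C'$ cover all $t$-subsets of $C$, and any intersection of them is again one of them. By inclusion--exclusion $t+1$ divides $\binom{3t+2}t$, a contradiction.
\end{proof}

This is already enough for small uniformities.

\begin{lem}\label{lem:smallr}
If $t<r\le2t+1$, then every type is $\frac{t-1}{r-1}$-good. If $r\in\{2t+2,2t+3\}$, then every type is $\frac t{r-1}$-good.
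\end{lem}

\begin{proof}
In the first case there is no irredundant set of size $t+1$. So a $t$-set generates $[r]$, and (G1) holds.

In the second case $\frac{t-1}{2t}\le\frac t{r-1}$, so (G1) holds if a $t$-set generates more than $2t$ elements. It also holds if a $(t+1)$-set generates $[r]$. If neither happens, there is an irredundant set $B$ of size $t+2$. Then $|X|\le t+1$, while $|A_b|\ge t+1$ for all $b$ by Lemma~\ref{lem:sizes}. Thus every $A_b$ equals $X$, and \eqref{eq:closed} with $|U|=2$ gives a closed set of size $2t+1$. This contradicts Lemma~\ref{lem:sizes}.
\end{proof}

\section{The structure of types}

We now study the types which are not $\frac{t-1}{2t}$-good. For such a type every $t$-set generates at most $2t$ elements, so all parts of Lemma~\ref{lem:sizes} are available.

\subsection{Kernels of size two}

\begin{lem}\label{lem:two}
Let $t=2$. If $r\ge8$, then every type is $\frac14$-good. If $r=6$, then every type is $\frac27$-good.
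\end{lem}

\begin{proof}
Let $r=6$ or $r\ge8$, and consider a type which is not $\frac14$-good. We show that $r=6$ and that the type is $\frac27$-good. No closed set has size $2$, $5$ or $8$. Since (G1) fails, a pair generates $3$ or $4$ elements, a triple generates at most $7$, and a $4$-set generates at most $12$. With $\theta=\frac14$, the inequality in (G2) reads $s\ge2h+3$.

Suppose first that no closed $4$-set contains a closed $3$-set. Call the sets generated by pairs \emph{lines}. Two distinct lines share at most one element, as otherwise their intersection would be a closed $3$-set inside a closed $4$-set. Hence, if $C$ is closed and $z\notin C$, the lines $\cl{\{z,u\}}$ with $u\in C$ meet $C$ only in $u$ and meet each other only in $z$. This gives $|\cl{C+z}|\ge2|C|+1$. Applying this to a line, we find a triple which generates at least, and so exactly, $7$ elements. As $r\neq7$ we can apply it again, and find a $4$-set generating at least $15$ elements. This is a contradiction.

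So there are a closed $3$-set $D$ and an element $y\notin D$ such that $Q=D+y$ is closed. Any two elements of $D$ generate $D$. For $d\in D$, the set $\cl{\{d,y\}}$ contains a second element of $D$, so it equals $Q$. In particular $D$ is the only closed $3$-subset of $Q$.

\begin{claim*}
The set $D+z$ is closed for every $z\notin D$.
\end{claim*}
\begin{proof}
Suppose that $D+z$ is not closed, and let $R=\cl{Q+z}\setminus Q$. The set $\cl{Q+z}$ is generated by a triple, so $|R|\le3$. For $u\in Q$ put $L_u=\cl{\{u,z\}}$. The closed set $L_u\cap Q$ has at most three elements, and it is not $D$, since then $L_u=D+z$. Hence $L_u\cap Q=\{u\}$, and $L_u$ contains an element of $R-z$. By pigeonhole, two of the four sets $L_u$ share at least two elements. Their intersection is a closed subset of $R$, so $R$ is a closed $3$-set. It follows that $L_u=R+u$ for all $u\in Q$. For any $d\in D$, the sets $R,\{d\},\{y\}$ now satisfy (G2) with $h=2$ and $s=7$, a contradiction.
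\end{proof}

As above, each $D+z$ is generated by a pair. Since (G2) fails for $h=2$, we have $|\cl{D+z+z'}|=6$ for all distinct $z,z'\notin D$. If $r=6$, this is (G2) with $\theta=\frac27$, $h=2$ and $s=6$. If $r\ge8$, the triples $\cl{D+z+z'}\setminus D$ form a Steiner triple system on at least $5$ points. Three points which do not form a block generate a subsystem with at least $7$ points. This gives (G2) with $\theta=\frac14$, $h=3$ and $s\ge10$, a contradiction.
\end{proof}

\subsection{Larger kernels}

\begin{lem}\label{lem:pairs}
Let $t\ge3$ and $r\ge2t+4$. If a type is not $\frac{t-1}{2t}$-good, then $t$ is odd, $r$ is even and the type is $\frac{t-1}{2t-1}$-good.
\end{lem}

The idea is to look at an irredundant set $B$ of size $t+2$. Lemma~\ref{lem:sizes} forces each $A_b$ to be large, while the failure of (G1) forces $X$ to be small. So the sets $X\setminus A_b$ have very few elements, and we can identify them. They turn out to be distinct singletons, which gives every $b\in B$ a partner. We then check that the pairings coming from different sets $B$ fit together.

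\begin{proof}
Since (G1) fails, a set of size $t+j$ generates fewer than $2t+2j+1+\frac{2j}{t-1}$ elements. So a $(t+1)$-set generates at most $2t+3$ elements. A $(t+2)$-set generates at most $2t+5$ elements if $t\ge5$, at most $14$ if $t=4$, and at most $12$ if $t=3$. For $t=4$ the value $14$ is excluded by Lemma~\ref{lem:sizes}.

\begin{claim*}
If $B$ is irredundant and $|B|=t+2$, then there is a bijection $b\mapsto b'$ from $B$ to $X$ with $A_b=X-b'$.
\end{claim*}

\begin{proof}
By the above and Lemma~\ref{lem:sizes}, each $A_b$ has size $t+1$ or $t+2$. Moreover, either $|X|\le t+3$, or $t=3$ and $|X|=7$. For $x\in X$ let $d(x)$ be the number of $b\in B$ with $x\in A_b$. We will use four facts.
\begin{itemize}
\item[(a)] $|A_U|\ne|U|-2$ for every $U$.
\item[(b)] For $a\ne b$, either $|A_a\cap A_b|\le t$, or $A_a=A_b$ and this set has size $t+2$. No three of the sets $A_b$ are equal.
\item[(c)] If $a\neq b$ and $x\in A_a\cap A_b$, then $d(x)\le|A_a\cap A_b|+1$.
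\item[(d)] If there are distinct $y_b\in X$, for $b\in B$, with $A_a\cap A_b=\{y_c:c\ne a,b\}$ for all $a\ne b$, then $|X|=t+2$.
\end{itemize}
Fact (a) says that the set in \eqref{eq:closed} does not have size $t$. Fact (b) holds because for $|U|\in\{2,3\}$ it does not have size $2t+1$. If (c) fails, apply Proposition~\ref{prop:FK} to the traces on $(A_a\cap A_b)-x$ of the other $d(x)-2$ sets containing $x$. We get a set $U$ with $|U|=u+2$ and $|A_U|=u$, contrary to (a). For (d), let $P$ be the union of the $t+2$ pairs $\{b,y_b\}$. Every $t$-subset of $P$ misses two of the pairs, so by \eqref{eq:closed} it lies in a closed subset of $P$. Hence $P$ is closed, and $P=\cl B$.

By (b) we have $|X|\ge t+2$, so there are three cases.

\medskip\noindent\emph{Case 1: $|X|=t+2$.} If one of the sets $A_b$ equals $X$, then by (b) all of them do, which (b) forbids. So they all have size $t+1$, and by (b) they are distinct. This is the assertion of the claim.

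\medskip\noindent\emph{Case 2: $|X|=t+3$.} The sets $C_b=X\setminus A_b$ have size $1$ or $2$. Let $\lambda$ be the number of $b$ with $|C_b|=1$. By (b) we have $\lambda\le2$, the singletons coincide and are disjoint from the other sets, and the other sets are distinct. The latter form a graph $\Gamma$, taken without isolated vertices, with $t+2-\lambda\ge3$ edges. Fact (c) says that
\[
|C_a\cup C_b|\le2+|\{c\in B:x\in C_c\}|\qquad\text{for all }x\in X\setminus (C_a\cup C_b) .
\]
Two distinct edges cover at least three vertices, so every $x\in X$ lies in some $C_c$. Thus $\Gamma$ has $t+3-\min\{\lambda,1\}$ vertices. This exceeds the number of edges, so some component is a tree. The inequality also shows that if $x$ is a leaf, then $\Gamma-x$ has no two disjoint edges.

If $\Gamma$ is connected, it is therefore a star or a path with three edges. If it is disconnected, then every tree component is a single edge, and removing one such edge leaves a star or a triangle. A star would itself be a single edge, so $\Gamma$ is the disjoint union of an edge and a triangle. All these graphs have exactly one more vertex than edges. Hence $\lambda\le1$ and $\Gamma$ has at least four edges, which rules out the path.

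If $\Gamma$ is an edge together with a triangle, then $t=3$ and $\lambda=1$. The singleton and two disjoint edges cover five of the six elements of $X$, contrary to (a). If $\Gamma$ is a star with centre $z$, let $y_b$ be the only element of $C_b-z$. Then $C_a\cup C_b=\{z,y_a,y_b\}$ for all $a\ne b$, contrary to (d).

\medskip\noindent\emph{Case 3: $t=3$ and $|X|=7$.} Write $B=\{b_1,\dots,b_5\}$ and $A_i=A_{b_i}$. By (b) and (c), $d(x)\le4$ for all $x$.

Suppose that $d(x)\le3$ for all $x$. Then the sets $A_i$ are distinct. Indeed, if $A_1=A_2$, the other three sets meet $A_1$ in disjoint sets, each of size at least $2$ by (a), whereas $|A_1|=5$. By (a), if $|U|=3$ and $A_U\ne\emptyset$, then $|A_U|\ge2$. By (b), two such triples $U$ share at most one element, so there are at most two of them. Since $\sum_x d(x)\ge20$, at most one $x$ has $d(x)<3$. So at most $3+3+1$ of the ten sets $A_i\cap A_j$ are nonempty, contrary to (a).

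We may thus assume that $P=A_1\cap A_2\cap A_3\cap A_4$ is nonempty. It is disjoint from $A_5$, and by (a) and (b) it has size $1$ or $3$.

Suppose that $P=\{y_5\}$. By (a), for each $i\le4$ some $y_i\notin A_i$ lies in the other three of $A_1,\dots,A_4$. So these four sets are distinct, and (b) gives $A_i\cap A_j=\{y_c:c\ne i,j\}$ for $i<j\le4$. The set $A_5$ has at least four elements and avoids $y_5$, so it meets $\{y_1,\dots,y_4\}$. By (a) it never contains exactly one element of a pair from $\{y_1,\dots,y_4\}$, so it contains all four. Now all five sets are distinct, and by (b) the formula for $A_i\cap A_j$ holds for $j=5$ too. This contradicts (d).

So $|P|=3$. No three sets are equal, so we may assume that $A_1\ne A_2$ and $A_3\ne A_4$. Then $A_1\cap A_2=A_3\cap A_4=P$. Put $D=P+b_5$, $Y_1=\{b_1,b_2\}$ and $Y_2=\{b_3,b_4\}$. By \eqref{eq:closed}, the sets $D$, $D+b_1$ and $D\cup Y_1$ are closed. Hence $\cl{Y_1+b_5}=D'\cup Y_1$ with $b_5\in D'\subseteq D$, and $D'$ and $D'+b_1$ are closed as well. None of these three sets has size $3$, so $D'=D$. In the same way $\cl{Y_2+b_5}=D\cup Y_2$. Thus (G2) holds with $\theta=\frac13$, $h=2$ and $s=12$, a contradiction.
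\end{proof}

Let $B^*$ be a minimal generating set of $[r]$. As $r\ge2t+4$, we have $|B^*|\ge t+2$. Take $B\subseteq B^*$ of size $t+2$, and for $Z\subseteq B$ write $Z'=\{b':b\in Z\}$. By the claim and \eqref{eq:closed}, $Z\cup Z'$ is closed for every $Z\subsetneq B$. No closed set has size $t$, so $t$ is odd.

Next we show that
\begin{equation}\label{eq:pairs}
\cl Z=Z\cup Z'\qquad\text{for every $t$-set }Z\subseteq B.
\end{equation}
Give $b\in Z$ the weight $|\cl Z\cap\{b,b'\}|\in\{1,2\}$. The total weight of a set $Y\subseteq Z$ is the size of the closed set $\cl Z\cap(Y\cup Y')$, so it is never $t$. Suppose that some $b$ has weight $1$. Adding elements of $Z-b$ one at a time, we reach a set of weight $t-1$ or $t$. Adding $b$ if necessary, we get weight $t$. This contradiction proves \eqref{eq:pairs}. In particular, (G1) holds with $\theta=\frac{t-1}{2t-1}$.

It remains to show that $r$ is even. If $b\in B_0\subseteq B$ and $|B_0|=t+1$, then by \eqref{eq:pairs} the pair $\{b,b'\}$ is the intersection of the sets $\cl{B_0-c}$ over $c\in B_0-b$. So two choices of $B$ which contain $b$ and differ in one element give the same $b'$. Hence $b'$ does not depend on $B$ at all. The pairs $\{b,b'\}$ with $b\in B^*$ are disjoint, since any two elements of $B^*$ lie in a common $B$. Their union is closed by \eqref{eq:pairs}, because any $t$ of its elements lie in $t$ of the pairs. It contains $B^*$, so it equals $[r]$, and $r=2|B^*|$.
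\end{proof}

Lemmas~\ref{lem:smallr}, \ref{lem:two} and \ref{lem:pairs}, combined with Lemma~\ref{lem:reduction}, give the lower bounds in Theorems~\ref{thm:main}, \ref{thm:small} and \ref{thm:nolog}.

\section{Upper bounds}

We first dispose of the dependence on $k$ by a standard blow-up.

\begin{lem}\label{lem:blowup}
Let $H$ be an $m$-vertex $r$-graph which is a union of $T$ hypergraphs, each of them $\Sf2$-free. If $k>T$ and $n\le mk/(2rT)$, then $g_{r,t}(n,k)\le(r-1)\alpha(H)$.
\end{lem}

\begin{proof}
By pigeonhole $H$ is $\Sf{k}$-free, so if $k\le2rT$ we can take an induced subgraph of $H$. Otherwise let $s=\lfloor k/(rT)\rfloor$, so that $sm\ge n$. Replace every vertex of $H$ by a class of size $s$. Take as edges all $r$-sets inside a class, and all transversals of the classes forming an edge of $H$. The independence number is at most $(r-1)\alpha(H)$.

Consider a sunflower whose kernel has size $t\ge2$. If the kernel lies in one class, then so does the whole sunflower, and it has at most $s<k$ petals. Otherwise all its edges are transversals. Take those which come from one of the $T$ hypergraphs, and fix one of them, $e$. The underlying edges of $H$ cannot share exactly $t$ vertices, so each of their petals meets one of the $r-t$ classes met by the petal of $e$. In total there are at most $T(r-t)s<k$ petals. Any $n$ vertices now induce the required hypergraph.
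\end{proof}

\subsection{Linear constructions}

Hypergraphs with prescribed intersections are often built from linear maps, see for example \cite{FOT}. Such hypergraphs have large independent sets, but a \emph{random} set of moderate size is very unlikely to be independent. We therefore superimpose random copies, as Alon and R\"odl \cite{AR} did for graphs. A random colouring of the $t$-sets keeps the copies from interfering with each other.

\begin{defn*}
A \emph{$\theta$-scheme} of dimension $d$ over $\F_q$ consists of linear maps $\pi_1,\dots,\pi_r$ from a finite $\F_q$-vector space $W$ to $\F_q^d$ such that
\begin{itemize}
\item[(i)] for every $t$-set $J\subseteq[r]$ there is $j\notin J$ such that $(\pi_i(w))_{i\in J}$ determines $\pi_j(w)$, and
\item[(ii)] for every nonempty $S\subseteq[r]$, the map $(\pi_i)_{i\in S}$ has rank at least $d(1+\theta(|S|-1))$.
\end{itemize}
\end{defn*}

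\begin{lem}\label{lem:transfer}
Fix $0<\theta<1$ and $d$, depending only on $r$ and $t$. Suppose that a $\theta$-scheme of dimension $d$ exists over $\F_q$ for all large powers $q$ of some fixed prime. Then $g_{r,t}(n,k)\le O((n/k)^{1-\theta}\log^{b}(2n/k))$ for all $2\le k\le n$, where $b=\binom rt$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:blowup}, and since we may pass to induced subgraphs, it suffices to treat $k=2$ and $n=rN$, where $N=q^d$ is large. Let $G$ be the $r$-partite $r$-graph whose parts are copies of $\F_q^d$ and whose edges are $(\pi_1(w),\dots,\pi_r(w))$ for $w\in W$. By (i) it is $\Sf2$-free. By (ii), any $s\ge1$ vertices lie together in at most $e(G)N^{-1-\theta(s-1)}$ edges.

Let $T=\lceil C\log N\rceil$ for a large constant $C$. Let $G_1,\dots,G_T$ be the images of $G$ under independent uniformly random permutations of its vertex set. Give each $t$-set of vertices an independent uniformly random colour from $[T]$. Let $H$ consist, for each $i$, of those edges of $G_i$ all of whose $t$-subsets have colour $i$. Two edges of $H$ with $t$ common vertices come from the same $G_i$, so $H$ is $\Sf2$-free.

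Put $p=N^{-\theta}T^b$, and fix a set $I$ of $\lceil2pn\rceil$ vertices. We bound the probability that $I$ is independent in $H$. This probability does not decrease if a $t$-set $J$ instead receives each colour independently with probability $1/T$. Indeed, given all the other choices, the event is either impossible or says that $J$ avoids $j$ particular colours, and $1-j/T\le(1-1/T)^j$. We make this change for every $J$ in turn, after which the $T$ copies behave independently.

For one copy, the preimage of $I$ in $G$ is a uniformly random set of size $|I|$. Let $R$ contain each vertex independently with probability $p$. Since $|R|\le|I|$ with probability at least $\frac12$, replacing the preimage by $R$ costs at most a factor of $2$. For an edge $e$ of $G$, let $\mathcal E_e$ be the event that $e\subseteq R$ and all $t$-subsets of $e$ have the colour of this copy. Then $\mu=\sum_e\mathbb P(\mathcal E_e)=e(G)p^rT^{-b}$. Summing over ordered pairs of edges, including equal ones, we get
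\[
\Delta=\sum_{e\cap e'\ne\emptyset}\mathbb P(\mathcal E_e\cap\mathcal E_{e'})\le\mu^2\sum_{s=1}^r\binom rsN^{-1-\theta(s-1)}p^{-s}T^{\binom st}
=\frac{\mu^2}{pN}\sum_{s=1}^r\binom rsT^{\binom st-b(s-1)}\le\frac{2^r\mu^2}{pN}.
\]
By Janson's inequality \cite[Theorem 2.14]{JLR}, the probability that no $\mathcal E_e$ occurs is at most $\exp(-\mu^2/(2\Delta))$. So $I$ is independent with probability at most $(2\exp(-pN/2^{r+1}))^T$. There are $\exp(O(pN\log N))$ choices for $I$. Hence for large $C$ some outcome has $\alpha(H)\le2pn$, as required.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and \ref{thm:small}]
In each case we give a $\theta$-scheme with $1-\theta$ equal to the claimed exponent. In the first three schemes $q$ is a large power of $2$, and $c$ is a polynomial over $\F_q$. Within each scheme, all the points at which $c$ is evaluated are fixed and distinct.

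\medskip\noindent\emph{The case of odd $t$ and even $r$.} Here $d=2t-1$ and $\theta=\frac{t-1}{2t-1}$, so (ii) asks for rank at least $t+(t-1)|S|$. Let $W$ consist of the tuples $(c,u_1,\dots,u_{r/2})$ with $\deg c<t$ and $u_i\in\F_q^{2t-2}$. Let $\bar c\in\F_q^{2t-2}$ be the vector of coefficients of $c$, padded with zeros. Put
\[
\pi_{2i-1}=(c(a_{2i-1}),\,u_i),\qquad\pi_{2i}=(c(a_{2i}),\,u_i+\bar c).
\]
Any $t$ of these maps determine $c$. As $t$ is odd, they include exactly one member of some pair $\{\pi_{2i-1},\pi_{2i}\}$, and so they determine the other member. This gives (i). Suppose that $S$ meets $j$ of the pairs. If it contains a whole pair, the rank is $t+(2t-2)j\ge t+(t-1)|S|$. Otherwise $j=|S|$, and the rank is at least $1+(2t-2)|S|\ge t+(t-1)|S|$.

\medskip\noindent\emph{The remaining case of Theorem~\ref{thm:main}.} This bound also follows from \eqref{eq:BLM} and Lemma~\ref{lem:blowup}, and we give a scheme for completeness. Take $d=2t$, $\theta=\frac{t-1}{2t}$ and $\deg c<t(t+1)$. Each of $\pi_1,\dots,\pi_{t+1}$ lists $2t$ values of $c$. Every other map lists $t+1$ values of $c$ and $t-1$ free variables of its own. Any $t$ maps determine $c$, and hence $\pi_1,\dots,\pi_{t+1}$, which gives (i). If $S$ consists of $j\le t+1$ maps of the first kind and $i$ of the second, the rank is
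\[
\min\{t(t+1),\,2tj+(t+1)i\}+(t-1)i\ge t+1+(t-1)(i+j),
\]
which is (ii).

\medskip\noindent\emph{The case $(r,t)=(6,2)$.} Take $d=7$ and $\theta=\frac27$, so (ii) asks for rank at least $5+2|S|$. Let $W$ consist of the triples $(c,u,v)$ with $\deg c<11$ and $u,v\in\F_q^3$. Each of $\pi_1,\pi_2,\pi_3$ lists $7$ values of $c$, and each of $P(c),Q(c)$ lists $4$ values of $c$. For $i\le3$, the polynomials annihilated by $\pi_i$ form a $4$-dimensional space, on which $P$ and $Q$ are invertible. On this space $P+\lambda Q$ is singular for at most four values of $\lambda$. Choose $\lambda\ne0$ so that it is invertible on all three spaces, and put
\[
\pi_4=(P(c),u),\qquad\pi_5=(Q(c),v),\qquad\pi_6=\pi_4+\lambda\pi_5 .
\]
One of the first three maps together with any other map determines $c$. Any two of the last three maps determine the third, and have rank $14$. This gives (i), and shows that any two maps have rank at least $11$. Any four maps have rank at least $11+3$, and any five have rank $11+6$. So (ii) holds.

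\medskip\noindent\emph{The other cases of Theorem~\ref{thm:small}.} Take $d=1$ and $\theta=\frac t{r-1}\le\frac12$. It suffices to find $r$ linear forms such that any $t$ are independent, any $t$ lie in a dependent set of size $t+1$, and any $t+2$ have rank $t+1$. Then (i) is clear, and (ii) follows from $t\ge1+\theta t$ and $t+1=1+\theta(r-1)$. These properties are preserved by field extensions.

For $(7,2)$ take the nonzero forms on $\F_2^3$. For $(8,3)$ take the forms $x_0+\varepsilon_1x_1+\varepsilon_2x_2+\varepsilon_3x_3$ with $\varepsilon_i\in\F_2$. For $(12,5)$ take the coordinates of the extended ternary Golay code. This is a self-dual code of length $12$, dimension $6$ and minimum weight $6$, and every five coordinates lie in the support of a word of weight $6$. The three properties follow. (The associated Witt design was used for restricted intersections by Tokushige \cite{Tok}.) For $(11,4)$ restrict eleven of these forms to the kernel of the twelfth.
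\end{proof}

\subsection{Removing the logarithm}

Above we needed about $\log n$ copies, because a random set $I$ was independent with probability as large as $e^{-\Theta(|I|)}$. When the edges are unions of pairs, the pigeonhole principle lowers this to $n^{-\Omega(|I|)}$. A bounded number of copies is then enough.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:nolog}]
Let $q$ be a large power of $3$, and let $V=\F_q^t\times\F_q\times\F_q\times\F_q^{t-3}$. Consider two vertices $(z,x,y,w)$ and $(z,x',y',w')$ with the same first entry and $x\ne x'$. Their \emph{label} is the unique polynomial $c$ of degree less than $t$ with $c(x)=y$ and $c(x')=y'$ whose coefficients in degrees $2,\dots,t-1$ are $(x+x',w+w')$. The label and one vertex determine the other vertex, so the pairs with a given label are disjoint. Let $G$ consist of all unions of $r/2$ pairs with a common label in which the $r$ values of $x$ are distinct. Any $t$ vertices of an edge determine its label. So two edges sharing at least $t$ vertices share an even number of them, and $G$ is $\Sf2$-free.

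Pick $\ell=(2r+1)q^t$ vertices independently and uniformly at random. After exposing their first entries, we can choose $M=rq^t\ge\ell/3$ disjoint pairs of samples with equal first entries. Expose these pairs one at a time. Keep a pair if $x\ne x'$ and neither $x$ nor $x'$ occurs in a previously kept pair with the same label, and discard it otherwise. As soon as some label has $r/2$ kept pairs, we have found an edge. Given the label of a new pair, each of $x$ and $x'$ is uniform on $q-1$ values. So until an edge is found, each pair is discarded with conditional probability at most $\frac1q+\frac{2r}{q-1}\le\frac{5r}q$.

There are at most $q^t$ labels, so if no edge is found, then at least $M/2$ pairs are discarded. This has probability at most $2^M(5r/q)^{M/2}\le q^{-M/4}\le q^{-\ell/12}$. The samples can be completed to a uniformly random $\ell$-set, so such a set is independent in $G$ with probability at most $q^{-\ell/12}$.

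Let $H$ be the union of $24t$ independently and randomly permuted copies of $G$. The expected number of independent $\ell$-sets in $H$ is at most $q^{(2t-1)\ell}q^{-2t\ell}<1$. So some such $H$ has $q^{2t-1}$ vertices and $\alpha(H)=O(q^t)$. Lemma~\ref{lem:blowup}, with $T=24t$ and $q^{2t-1}=\Theta(n/k)$, completes the proof.
\end{proof}

\section{Concluding remarks}

We have found the exponent of $g_{r,t}(n,k)$ for all $r\ge2t+4$. For $r\le2t+1$, Lemmas~\ref{lem:reduction}, \ref{lem:smallr} and \ref{lem:blowup} together with \cite{RS} give $\gamma(r,t)=\frac{r-t}{r-1}$. This leaves $r\in\{2t+2,2t+3\}$, which we have settled only in the cases of Theorem~\ref{thm:small}. For both uniformities Lemma~\ref{lem:smallr} gives $g_{r,t}(n,k)\ge\Omega((n/k)^{1-t/(r-1)})$. A complete answer may well involve design theory. Every Steiner system on $r$ points with blocks of size $t+1$ covering each $t$-set once defines a type, and four of our five exceptional exponents come from such systems. The smallest open case is now $(r,t)=(9,3)$.

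It would also be interesting to find the correct logarithmic factors. For $r\le2t+1$, Bohman, Liu and Mubayi \cite[Conjecture 1.3]{BLM} conjecture that $g_{r,t}(n,2)/n^{(r-t)/(r-1)}$ tends to infinity. Theorem~\ref{thm:nolog} with $r=2t$ shows that this becomes false for odd $t$ if two petals are replaced by $24t+1$. It does not decide the conjecture itself, but any proof will have to distinguish two petals from a bounded number of them.

\begin{thebibliography}{99}
\small
\bibitem{AR} N. Alon and V. R\"odl, \emph{Sharp bounds for some multicolor Ramsey numbers}, Combinatorica \textbf{25} (2005), 125--141.
\bibitem{BLM} T. Bohman, X. Liu and D. Mubayi, \emph{Independent sets in hypergraphs omitting an intersection}, Random Structures Algorithms \textbf{61} (2022), 493--519. arXiv:2101.04258.
\bibitem{BBS} D. Brada\v{c}, M. Buci\'c and B. Sudakov, \emph{Tur\'an numbers of sunflowers}, Proc. Amer. Math. Soc. \textbf{151} (2023), 961--975.
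\bibitem{DE} R. A. Duke and P. Erd\H{o}s, \emph{Systems of finite sets having a common intersection}, Proc. 8th Southeastern Conf. on Combinatorics, Graph Theory and Computing (1977), 247--252.
\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.
\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A \textbf{39} (1985), 160--176.
\bibitem{FK} P. Frankl and G. O. H. Katona, \emph{If the intersection of any $r$ sets has a size $\ne r-1$}, Studia Sci. Math. Hungar. \textbf{14} (1979), 47--49.
\bibitem{FOT} P. Frankl, K. Ota and N. Tokushige, \emph{Exponents of uniform $L$-systems}, J. Combin. Theory Ser. A \textbf{75} (1996), 23--43.
\bibitem{Fur} Z. F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. \textbf{47} (1983), 129--132.
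\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{Loh} P.-S. Loh, \emph{A note on embedding hypertrees}, Electron. J. Combin. \textbf{16} (2009), N18.
\bibitem{NSZ} M. N\"agele, B. Sudakov and R. Zenklusen, \emph{Submodular minimization under congruency constraints}, Combinatorica \textbf{39} (2019), 1351--1386.
\bibitem{RS} V. R\"odl and E. \v{S}i\v{n}ajov\'a, \emph{Note on independent sets in Steiner systems}, Random Structures Algorithms \textbf{5} (1994), 183--190.
\bibitem{Tok} N. Tokushige, \emph{An $L$-system on the small Witt design}, J. Combin. Theory Ser. A \textbf{113} (2006), 420--434.
\end{thebibliography}

\end{document}
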